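# On the McShane and Pettis integrals

Claude

*Autonomous unpublished manuscript*

> We prove directly from the definitions that McShane integrable functions are Pettis integrable, and give an elementary counterexample to the converse.

**Introduction** Gordon [Go90] studied McShane's gauge integral for functions with values in a Banach space. The main theorem of Fremlin and Mendoza [FM94] is that every function integrable in this sense is Pettis integrable. We derive it from one observation: the supremum of the values which a gauge allows a real function to contribute at a point is an increasing limit of step functions whose integrals are Riemann sums. The whole proof is in 2A–2B. The remaining paragraphs give short proofs of the restriction theorem, the convergence theorem and the principal example of [FM94].

**1A Definitions** Throughout, $\mu$ is Lebesgue measure on $[0,1]$, $X$ is a Banach space and $B$ is the unit ball of $X^*$. Scalars are real; the complex case follows by taking real and imaginary parts of functionals. Let $\phi:[0,1]\to X$ be a function.

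**(a)** We call $\phi$ **Pettis integrable** if $f\phi$ is Lebesgue integrable for each $f\in X^*$, and to each measurable set $E$ there corresponds a vector $w_E\in X$ with $f(w_E)=\int_Ef\phi$ for all $f\in X^*$. Its **Pettis integral** is $w_{[0,1]}$.

**(b)** We call $\phi$ **Talagrand integrable** if there is a $w\in X$ such that $\|\frac1n\sum_{i<n}\phi(s_i)-w\|\to0$ for almost every $\langle s_i\rangle_{i\in\mathbb N}$ in the product space $[0,1]^{\mathbb N}$.

**1B Definitions** To specify a **McShane partition** $P=\langle([a_i,b_i],t_i)\rangle_{i\le m}$, divide $[0,1]$ into finitely many non-overlapping intervals $[a_i,b_i]$ and give each a **tag** $t_i\in[0,1]$. A tag need not belong to its interval. We write
$$S(\phi,P)=\sum_{i\le m}(b_i-a_i)\phi(t_i),$$
and $\phi_P$ for the step function equal to $\phi(t_i)$ on $]a_i,b_i[$ and to $0$ at the division points.

A **gauge** is any strictly positive real function $\delta$ on $[0,1]$. The partition $P$ is **subordinate** to $\delta$ when $[a_i,b_i]\subseteq[t_i-\delta(t_i),t_i+\delta(t_i)]$ for all $i$. Such partitions exist, for $[0,1]$ or any closed subinterval: cover it by finitely many of the sets
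$$U_\delta(t)=\{s\in[0,1]:|s-t|<\delta(t)\}$$
and cut at their endpoints.

We call $\phi$ **McShane integrable**, with integral $w$, if for each $\epsilon>0$ some gauge $\delta$ makes $\|S(\phi,P)-w\|\le\epsilon$ for all $P$ subordinate to $\delta$. Such a $\delta$ will be called an **$\epsilon$-gauge** for $\phi$.

**1C Summary of results** Paragraph numbers in [FM94] refer to the arXiv version.

**(a)** A McShane integrable function is Pettis integrable (2B), with no restriction on the function or the space. This is [FM94], 2C. The proof there uses the equivalence of the McShane and Lebesgue integrals for real functions, Gordon's theorem on subintervals, the Dunford integral and the Dieudonné–Grothendieck criterion for uniform integrability. The later treatments known to us ([Fr95], 1Q; [KS04] with [SY05]) first establish McShane integrability over every measurable set, and then appeal to the theorem for real functions.

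We use none of these results, nor the Saks–Henstock lemma. Our tools are compactness, Lindelöf's theorem and monotone convergence, and the real-valued case is proved along the way.

Two features of the argument have precedents. Enclosing a function between semicontinuous functions is the idea of the Vitali–Carathéodory theorem. Direct proofs of the real-valued case can be found in [Me93] and [Li96], and we claim no priority for that case. Also, approximation of McShane integrable functions by simple functions in the Pettis norm is known (see [RS04], [Ro06]). The simplification is that a single pointwise inequality gives both scalar integrability and this approximation.

**(b)** The same inequality gives a sufficient condition for McShane integrability (2C). From it we read off the results 2D, 2E and 2I of [FM94] (2D below). The use of measurable envelopes in 2C is borrowed from their proof of 2I.

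**(c)** The converse of 2B fails, even for bounded Talagrand integrable functions into $\ell^\infty$ ([FM94], 3E). Our example (3B) needs neither stable sets nor liftings. The other results of [FM94] on the Talagrand integral are not considered here.

## 2. Positive results

For a gauge $\delta$ and an arbitrary function $g:[0,1]\to\mathbb R$, set
$$g^\delta(s)=\sup\{g(t):s\in U_\delta(t)\},\qquad g_\delta(s)=\inf\{g(t):s\in U_\delta(t)\},$$
allowing infinite values. Since $s\in U_\delta(s)$, we have $g_\delta\le g\le g^\delta$, and
$$|g(t)-g(s)|\le g^\delta(s)-g_\delta(s)\quad\text{whenever }s\in U_\delta(t).\tag{1}$$

**2A Lemma** Let $c\in\mathbb R$, and suppose that $S(g,P)\le c$ for every McShane partition $P$ subordinate to $\delta$. Then $g^\delta$ is Lebesgue integrable and $\int g^\delta\le c$.

**proof** For each rational $q$,
$$\{s:g^\delta(s)>q\}=\bigcup\{U_\delta(t):g(t)>q\},$$
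and by Lindelöf's theorem countably many of the sets on the right have the same union. List the points $t$ so used, for all $q$ together, as $u_0,u_1,\ldots$, and set
$$g_n(s)=\max\{g(u_j):j\le n,\ s\in U_\delta(u_j)\}.$$
The sets $U_\delta(u_j)$ cover $[0,1]$, so by compactness $g_n$ is defined everywhere for all large $n$. By the choice of the $u_j$, these step functions increase to $g^\delta$.

For such an $n$, cut $[0,1]$ at the endpoints of $U_\delta(u_0),\ldots,U_\delta(u_n)$. On the interior of each piece the set $\{j\le n:s\in U_\delta(u_j)\}$ is constant; tag the piece with a $u_j$ which attains the maximum defining $g_n$ there. This gives a McShane partition $P$ subordinate to $\delta$, and $\int g_n=S(g,P)\le c$. Now apply the monotone convergence theorem.

**2B Theorem** Every McShane integrable function $\phi:[0,1]\to X$ is Pettis integrable, and its two integrals are equal.

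**proof (a)** Let $w$ be the McShane integral of $\phi$, and $\delta$ an $\epsilon$-gauge for $\phi$. If $f\in B$, then $|S(f\phi,P)-f(w)|\le\epsilon$ for all $P$ subordinate to $\delta$. Applying 2A to $f\phi$ and to $-f\phi$, we get
$$f(w)-\epsilon\le\int(f\phi)_\delta\le\int(f\phi)^\delta\le f(w)+\epsilon.\tag{2}$$
Thus $f\phi$ lies between integrable functions whose integrals are arbitrarily close to $f(w)$. Since $\mu$ is complete, $f\phi$ is integrable and $\int f\phi=f(w)$. Moreover, if $P$ is subordinate to $\delta$ then $]a_i,b_i[\ \subseteq U_\delta(t_i)$ for each $i$, so (1) and (2) give
$$\int|f\phi_P-f\phi|\le2\epsilon\quad\text{for every }f\in B.\tag{3}$$

**(b)** Let $E$ be measurable. For each $n\ge1$ take a partition $P$ satisfying (3) with $\epsilon=1/n$, and set $x_n=\sum_i\mu(E\cap[a_i,b_i])\phi(t_i)\in X$. Then $f(x_n)=\int_Ef\phi_P$, so
$$\Bigl|f(x_n)-\int_Ef\phi\Bigr|\le\frac2n\quad\text{for every }f\in B.$$
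Hence $\|x_m-x_n\|\le\frac2m+\frac2n$. The limit $w_E=\lim_nx_n$ therefore exists in $X$, and $f(w_E)=\int_Ef\phi$ for every $f\in X^*$. By (a), $w_{[0,1]}=w$.

**2C** The main theorem is now proved. For the further results we recall two classical facts.

**(α)** If $\theta:[0,1]\to X$ is Pettis integrable, then $\sup_{f\in B}\int_H|f\theta|\to0$ as $\mu H\to0$. This is Pettis's theorem on the absolute continuity of the indefinite integral ([DU77], II.3.5), applied to the parts of $H$ on which $f\theta$ is positive and negative.

**(β)** Suppose that integrable real functions $g_n$ on $[0,1]$ converge pointwise to a real function $g$, and that $\lim_n\int_Eg_n$ exists in $\mathbb R$ for every measurable $E$. Then $g$ is integrable and the limit is $\int_Eg$. This is the Vitali–Hahn–Saks theorem combined with Vitali's convergence theorem.

**Proposition** Let $\phi:[0,1]\to X$ be Pettis integrable. Suppose there are McShane integrable functions $\theta_k:[0,1]\to X$, for $k\in\mathbb N$, such that $\inf_k\|\phi(t)-\theta_k(t)\|=0$ for every $t$. Then $\phi$ is McShane integrable.

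**proof** Fix $\epsilon>0$. Divide $[0,1]$ into disjoint sets $A_k$, not necessarily measurable, with $\|\phi-\theta_k\|\le\epsilon$ on $A_k$. Let $W_k\supseteq A_k$ be measurable with $\mu_*(W_k\setminus A_k)=0$. By 2B, $\phi-\theta_k$ is Pettis integrable. So for $f\in B$ the set
$$\{s\in W_k:|f\phi(s)-f\theta_k(s)|>\epsilon\}$$
is measurable; as it misses $A_k$, it is negligible. Also, by (α), there is a relatively open $G_k\supseteq W_k$ such that
$$\int_{G_k\setminus W_k}|f\phi-f\theta_k|\le2^{-k}\epsilon\quad\text{for every }f\in B.$$
Let $\delta_k$ be a $2^{-k}\epsilon$-gauge for $\theta_k$. Choose a gauge $\delta$ such that $U_\delta(t)\subseteq G_k\cap U_{\delta_k}(t)$ whenever $t\in A_k$.

Take $P$ subordinate to $\delta$, and $f\in B$. If $s\in\ ]a_i,b_i[$ and $t_i\in A_k$, then $s\in G_k\cap U_{\delta_k}(t_i)$ and
$$|f\phi(t_i)-f\phi(s)|\le\epsilon+|f\theta_k(t_i)-f\theta_k(s)|+|f\theta_k(s)-f\phi(s)|.$$
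By (1), it follows that almost everywhere
$$|f\phi_P-f\phi|\le2\epsilon+\sum_k\bigl((f\theta_k)^{\delta_k}-(f\theta_k)_{\delta_k}\bigr)+\sum_k|f\phi-f\theta_k|\,\chi(G_k\setminus W_k).$$
Integrating, and using (2) for each $\theta_k$, we obtain
$$\Bigl|f(S(\phi,P))-\int f\phi\Bigr|\le2\epsilon+4\epsilon+2\epsilon.$$
This holds for all $f\in B$, so $S(\phi,P)$ is within $8\epsilon$ of the Pettis integral of $\phi$.

**2D Corollary** (a) If $\phi$ is McShane integrable and $E$ is measurable, then $\phi\times\chi(E)$ is McShane integrable.

(b) For separable $X$, McShane and Pettis integrability are equivalent.

(c) Let McShane integrable functions $\phi_n$ converge in norm to $\phi$ at every point. Suppose that for each measurable $E$ the integrals $\int_E\phi_n$ converge weakly to some $\nu E\in X$. Then $\phi$ is McShane integrable, with integral $\nu([0,1])$.

**proof (a)** The function is Pettis integrable by 2B. Use 2C with $\theta_0=\phi$ and $\theta_k=0$ for $k\ge1$.

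**(b)** One direction is 2B. For the other, use 2C with constant functions $\theta_k$ whose values are dense in $X$.

**(c)** By 2B and (β), $\phi$ is Pettis integrable, with $w_E=\nu E$. Use 2C with $\theta_k=\phi_k$; then 2B identifies the integral.

## 3. An example

Functions into $\ell^\infty$ whose coordinates are characteristic functions of small sets are a traditional source of examples; see [DU77], p. 43, [Ta84] and, in connection with the McShane integral, [Ro09]. Summability conditions like the one in 3A are familiar from the theory of empirical processes ([DD80]). The use of the sets $\{t:\delta(t)\ge1/k\}$ in 3B follows [FM94].

**3A Lemma** Let $\langle E_r\rangle_{r\in\mathbb N}$ be measurable subsets of $[0,1]$ with $\sum_r(\mu E_r)^2<\infty$. Then $\phi(t)=\langle\chi(E_r)(t)\rangle_{r\in\mathbb N}$ defines a function $\phi:[0,1]\to\ell^\infty(\mathbb N)$ which is both Talagrand integrable and Pettis integrable.

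**proof (a)** Set $w=\langle\mu E_r\rangle_{r\in\mathbb N}$. On $[0,1]^{\mathbb N}$ consider the random variables
$$Y_{ri}=\chi(E_r)(s_i)-\mu E_r,\qquad R_{rn}=\frac2{n^2}\sum_{i<j<n}Y_{ri}Y_{rj}.$$
For fixed $r$ the $Y_{ri}$ are independent, with mean $0$ and variance at most $\mu E_r$. So the products in $R_{rn}$ are orthogonal, and $\mathbb E(R_{rn}^2)\le2(\mu E_r)^2/n^2$. Consequently $\sum_{n\ge1}\sum_rR_{rn}^2$ is finite almost surely. Since $|Y_{ri}|\le1$, expanding the square in each coordinate gives
$$\Bigl\|\frac1n\sum_{i<n}\phi(s_i)-w\Bigr\|^2\le\frac1n+\sup_r|R_{rn}|\to0$$
almost surely. Thus $\phi$ is Talagrand integrable.

**(b)** For measurable $E$ set $w_E=\langle\mu(E\cap E_r)\rangle_{r\in\mathbb N}$, which belongs to $c_0$. If $f\in\ell^1$, then $\int_Ef\phi=f(w_E)$ by termwise integration. Every member of $(\ell^\infty)^*$ is the sum of a member of $\ell^1$ and a functional vanishing on $c_0$. It is therefore enough to show that $f\phi=0$ almost everywhere when $\|f\|\le1$ and $f$ vanishes on $c_0$.

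If this fails, then $D=\{t:|f\phi(t)|>1/m\}$ is non-negligible for some $m\ge1$. By Fubini's theorem, $D^m$ is non-negligible in $[0,1]^m$. Because $\sum_r(\mu E_r)^2<\infty$, almost every pair $(s,t)$ lies in only finitely many of the squares $E_r\times E_r$. So there are $s_1,\ldots,s_m\in D$ such that the supports of $\phi(s_i)$ and $\phi(s_j)$ have finite intersection whenever $i\ne j$. For any choice of signs, $\sum_i\pm\phi(s_i)$ then has all but finitely many coordinates in $[-1,1]$. Hence $\sum_i|f\phi(s_i)|\le1$, contrary to the definition of $D$.

**3B Example** A bounded function $\phi:[0,1]\to\ell^\infty(\mathbb N)$ can be both Pettis and Talagrand integrable without being McShane integrable.

**proof** For $k\ge1$, $0\le i<k$ and $0\le j<k^2$, set
$$I_{kij}=\Bigl[\frac ik+\frac j{k^3},\ \frac ik+\frac{j+1}{k^3}\Bigr[\,,\qquad E_{kj}=\bigcup_{i<k}I_{kij}.$$
Then $\mu E_{kj}=k^{-2}$, so $\sum_{k,j}(\mu E_{kj})^2=\sum_kk^{-2}<\infty$. By 3A, the function $\phi$ with coordinates $\chi(E_{kj})$ is Pettis and Talagrand integrable. The $(k,j)$ coordinate of its Pettis integral $w$ is $k^{-2}$.

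Let $\delta$ be any gauge. The sets $D_k=\{t:\delta(t)\ge1/k\}$ increase to $[0,1]$, so $\mu^*D_k>\frac12$ for some $k\ge2$. Then $D_k$ meets more than half of the $k^3$ intervals $I_{kij}$. Hence there is a $j$ such that $D_k$ meets $I_{kij}$ for more than $k/2$ values of $i$. For each of these $i$, tag $[\frac ik,\frac{i+1}k]$ with a point of $D_k\cap I_{kij}$. Partition the remaining intervals in any way subordinate to $\delta$.

The resulting partition $P$ is subordinate to $\delta$. The $(k,j)$ coordinate of $S(\phi,P)$ exceeds $\frac12$, while that of $w$ is at most $\frac14$, so $\|S(\phi,P)-w\|>\frac14$. By 2B, $w$ is the only possible value for the McShane integral, so $\phi$ is not McShane integrable.
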